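# Anisotropy-independent bounds on the finite-size amplitude ratios of the three-dimensional Ising lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin-1/2 Ising model with couplings $(J',J',J)$ is studied on periodic bars $L\times L\times\infty$. Its amplitude ratios $U$, $Y_1$ and $Y_2$ were previously evaluated on small bars and found to be insensitive to $\Delta=J'/J$. We prove inequalities between them for every width, anisotropy and temperature at which the correlation length is at least one lattice spacing. They include $(U/31)^4\le Y_1\le2$ and a positive lower bound on $Y_2$ that depends on $U$ alone. For every $\Delta$, the three ratios consequently have lower bounds independent of $L$ and $\Delta$ along a sequence of temperatures tending to $T_c(\Delta)$. For the isotropic lattice, recent bulk estimates allow us to prove uniform lower bounds exactly at $T_c$.

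PACS numbers: 05.50.+q, 05.70.Jk, 64.60.Fr

## 1. Introduction

Transfer-matrix finite-size scaling extracts critical data from the low-lying spectrum of infinitely long bars [1]. The Privman–Fisher hypothesis [2], extended to anisotropic lattices in [3], predicts that certain combinations of amplitudes have nonzero limits from which the anisotropy drops out. Yurishchev [4] tested this for three combinations at $L=4$ and seven values $10^{-3}\le\Delta\le1$. He found $U\simeq4.900$, $Y_1\simeq1.759$ and $Y_2\simeq2.013$.

The transfer matrix has order $2^{L^2}$, so such calculations cannot follow the limit $L\to\infty$. They leave open even whether $Y_1$ and $Y_2$ stay away from zero, that is, whether the field derivatives of the gap carry the predicted powers of $L$.

Rigorous knowledge of the bulk critical model has recently advanced considerably; see Li, Mei and Xia [5] and the work of Huang and of Chang, Liu, Ma and Xu quoted there. However, $Y_1$ and $Y_2$ involve a subleading eigenvalue. They probe arbitrarily long distances along the bar, where a state of very small weight could take over. We know of no earlier positive lower bound on either ratio that is uniform in $L$.

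Our aim is to obtain such bounds, with constants that do not depend on the anisotropy. They are given in Theorems 1 and 2. We do not prove that the ratios converge or that their limits coincide for different $\Delta$.

## 2. Basic equations

Let $L\ge3$. The reduced couplings are $K'=J'/k_BT>0$ within a periodic $L\times L$ slice and $K=J/k_BT>0$ between slices. Let $\lambda_0(h)>\lambda_1(h)\ge\dots>0$ be the eigenvalues of the symmetric transfer matrix in a reduced field $h$, and let $\kappa(h)=\ln(\lambda_0/\lambda_1)$. With $\kappa=\kappa(0)$ and all derivatives taken at $h=0$, put

$$\chi=\partial_h^2\ln\lambda_0,\qquad \chi_4=-\partial_h^4\ln\lambda_0 .$$

These are susceptibilities per slice. The ratios of [4], with the signs of its tables, are

$$U=\frac{\kappa\chi_4}{\chi^2},\qquad Y_1=\frac{\kappa''}{\chi},\qquad Y_2=-\frac{\kappa^{(4)}}{\chi_4}.\tag{1}$$

**Spectrum.** Write the zero-field eigenvalues as $\lambda_0e^{-\varepsilon_k}$, with normalized eigenvectors $\psi_k$. In the basis of spin products, the transfer matrix has strictly positive entries within the even sector and within the odd sector. The leading vectors $\psi_0$ and $\psi_1$ of these sectors are therefore simple and translation invariant. Every other even level has $\varepsilon_k\ge2\varepsilon_1$ [6, Sec. 17.2]. Hence $\varepsilon_1=\kappa$, and $\kappa(h)$ is analytic near zero.

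Let $M_t$ be the total spin of slice $t$, and let $\mu=\langle\psi_0,M\psi_1\rangle^2>0$. The function

$$S(t)=\langle M_0M_t\rangle=\sum_k\langle\psi_0,M\psi_k\rangle^2e^{-\varepsilon_k|t|}$$

has sum $\chi$ over $t\in\mathbb Z$. For $t\ge0$,

$$S(t+1)\le e^{-\kappa}S(t),\qquad e^{\kappa t}S(t)\downarrow\mu,\qquad \sum_{s\in\mathbb Z}|s|S(s)\le\chi/\kappa.\tag{2}$$

**Random currents.** Consider any finite ferromagnet. Write $G_{xy}=\langle\sigma_x\sigma_y\rangle$, and let $q(x,y,z,w)$ be minus the fourth Ursell function, extended multilinearly. A superscript $D$ means that all sites outside $D$ are deleted and their spins replaced by zero. We use the Griffiths and GHS inequalities freely.

Take two independent random currents [7], one with sources $\{x\}\triangle\{y\}$ and one without sources. Let $C$ be the vertex set of the cluster of $x$ in their sum, and $\bar C$ its complement. Its law $\mathbb P^{xy}$ has the form

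$$G_{xy}\,\mathbb P^{xy}(C)=W_{xy}(C)\,Z_{\bar C}^2/Z^2.\tag{3}$$

Here $Z$ is the total weight of sourceless currents, and $W_{xy}(C)$ depends only on the couplings inside $C$. By [8, Prop. A.3], whose proof applies to any finite graph,

$$\mathbb P^{xy}(z\in C)=\frac{G_{xz}G_{zy}}{G_{xy}},\qquad
\mathbb P^{xy}(z,z'\in C)\le\frac{G_{xz}G_{zz'}G_{z'y}+G_{xz'}G_{z'z}G_{zy}}{G_{xy}}.\tag{4}$$

Let $X=\sum_zf_z\sigma_z$ with $f_z\ge0$, and let $\langle\cdot\rangle_h$ be the state tilted by $e^{hX}$. Put

$$m_v(h)=\langle\sigma_v\rangle_h,\qquad \Phi(h)=\langle e^{hX}\rangle,\qquad H_h(C)=2\ln\frac{\Phi(h)}{\Phi^{\bar C}(h)}.$$

Then $H_h\ge0$ for real $h$. For $h\ge0$ and $u\ne v$,

$$\langle\sigma_x;\sigma_y\rangle_h=G_{xy}\,\mathbb E^{xy}e^{-H_h},\tag{5}$$

$$\langle\sigma_u\sigma_v;\sigma_w\rangle_h=G_{wu}\,\mathbb E^{wu}\big[e^{-H_h}m_v^{\bar C}(h)\big]+G_{wv}\,\mathbb E^{wv}\big[e^{-H_h}m_u^{\bar C}(h)\big].\tag{6}$$

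These are standard conditioning formulas (compare [9]). The switching lemma expresses each left side as the weight of double currents in which $x$, respectively $w$, is not joined to the ghost site. One then conditions on its cluster, whose internal weight does not depend on $h$. In (6) this cluster contains exactly one of $u,v$.

Expand $H_h=\tau h^2-\rho h^4/12+O(h^6)$, where

$$\tau(C)=\langle X^2\rangle-\langle X^2\rangle^{\bar C},\qquad \rho(C)=(q-q^{\bar C})(X,X,X,X).$$

Differentiation of (5) gives

$$q(x,y,z,w)=2G_{xy}\,\mathbb E^{xy}\big[G_{zw}-G_{zw}^{\bar C}\big]\in[0,\,2G_{xy}G_{zw}],\tag{7}$$

$$\partial_h^4\ln\langle\sigma_x;\sigma_y\rangle_h\big|_{h=0}=2\,\mathbb E^{xy}\rho+12\,\mathrm{Var}^{xy}\tau .\tag{8}$$

Camia, Jiang and Newman [10, Thm. 1] proved that $q$ increases with every coupling. Thus $q\ge q^{\bar C}$ pointwise, and $\rho$ is superadditive when $X$ is split into blocks.

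**Passage to the bar.** We apply these formulas to finite bars, let the length tend to infinity, and then send $x$ and $y$ to opposite ends. Denote this limit by $\lim_*$. The spectral decomposition gives

$$A(t):=\lim\nolimits_*\frac{q(x,y,M_0,M_t)}{G_{xy}}
=S(t)+\mu e^{-\kappa|t|}-\sum_{k\ne0,\ \rm even}\langle\psi_1,M\psi_k\rangle^2e^{-(\varepsilon_k-\kappa)|t|}.\tag{9}$$

By (7), $0\le A\le2S$.

Take $X=M_1+\dots+M_n$, and let $P$ be the transfer operator across these $n$ slices in the field. In the basis $\psi_k$,

$$R_n(h):=\lim\nolimits_*\frac{\langle\sigma_x;\sigma_y\rangle_h}{G_{xy}}=e^{\kappa(n-1)}\,\frac{P_{00}P_{11}-P_{01}P_{10}}{P_{00}^2}.$$

The numerator is a matrix element of the exterior square of $P$. For small complex $h$, the exterior square of the transfer matrix has the simple dominant eigenvalue $\lambda_0(h)\lambda_1(h)$. Hence $\ln R_n(h)=-n[\kappa(h)-\kappa]+O(1)$ as $n\to\infty$, uniformly on a disc about zero. Cauchy's formula and (8) yield

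$$\kappa''=\sum_tA(t),\qquad -\kappa^{(4)}\ge\limsup_{n\to\infty}\frac2n\,\liminf\nolimits_*\mathbb E^{xy}\rho .\tag{10}$$

Finally, put $w_0=\frac12$ and $w_a=1$ for $a\ge1$. Four slices with consecutive gaps $a,b,c$ have at most $24w_aw_bw_c$ distinct orderings. Therefore

$$\chi_4\le24\sum_{a,b,c\ge0}w_aw_bw_c\;q(M_0,M_a,M_{a+b},M_{a+b+c}).\tag{11}$$

## 3. Results and discussion

### 3.1. Weight of the leading exponential

We first show that the state $\psi_1$ cannot have a small weight.

**Lemma 1.** *For all $L$, $\Delta$, $T$ and $t\ge1$, one has $S(0)S(2t)\le2S(t)^2$. Consequently*

$$\mu\ge\tfrac12S(0),\qquad \kappa\chi\ge S(0).\tag{12}$$

*Proof.* Ding, Song and Sun [11, Cor. 1.3] proved that $\langle\sigma_u;\sigma_v\rangle\le G_{uv}$ in any real external field, whatever its signs. Expanding in the field shows that $q(u,v,F,F)\ge0$ for every real linear combination $F$ of spins.

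On a finite bar, multiply the couplings between slice $0$ and slices $\pm1$ by $\theta\in[0,1]$. Put

$$\mathcal V(\theta)=\min_{c\in\mathbb R}\big\langle(M_{-t}+M_t-cM_0)^2\big\rangle_\theta .$$

The minimizing combination $F$ satisfies $\langle FM_0\rangle_\theta=0$. By translation invariance, $\langle F\sigma_u\rangle_\theta=0$ for every site $u$ of slice $0$. Each modified bond $uv$ has such an endpoint, so

$$\mathcal V'(\theta)=K\sum_{uv}\big[2\langle F\sigma_u\rangle_\theta\langle F\sigma_v\rangle_\theta-q_\theta(u,v,F,F)\big]\le0 .$$

At $\theta=0$ the three slices are independent. Griffiths' inequality then gives

$$\mathcal V(1)\le\mathcal V(0)\le\langle M_{-t}^2\rangle_1+\langle M_t^2\rangle_1 .$$

For the infinite bar this reads $2S(0)+2S(2t)-4S(t)^2/S(0)\le2S(0)$, which is the first claim. Letting $t\to\infty$ gives $\mu\ge S(0)/2$. Lastly, $\chi\ge\mu\coth(\kappa/2)\ge2\mu/\kappa$. ∎

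The idea of holding the means on a separating layer fixed while changing couplings is taken from [5, Sec. 4]. That paper credits a related compensating field to Chang, Liu, Ma and Xu. The proof above is an infinitesimal version of this idea.

### 3.2. Amplitude ratios at arbitrary temperature

**Theorem 1.** *There is a universal nondecreasing function $\Omega:(0,2]\to(0,1]$ such that, for all $L$, $\Delta$ and $T$ with $\kappa\le1$,*

$$0<U\le6\kappa\coth\kappa<8,\qquad (U/31)^4\le Y_1\le2,\tag{13}$$

$$Y_2\ge2-6\kappa\coth\kappa\;\frac{2-Y_1}{U},\tag{14}$$

$$UY_2\ge\Omega(Y_1),\qquad 2U\ge\Omega(Y_1).\tag{15}$$

*In particular, $U\ge u>0$ implies $Y_1\ge(u/31)^4$ and $Y_2\ge\frac18\Omega\big((u/31)^4\big)$.*

The proof uses only that the cross-section is connected and vertex-transitive. It therefore applies in every dimension.

#### 3.2.1. Upper bounds and an explicit bound on $Y_2$

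We have $U>0$ because $q\ge0$ and $q(z,z,z,z)=2$. The bound $Y_1\le2$ follows from $A\le2S$ and (10).

Let $Q\ge0$ be an even function with $Q(t+1)\le e^{-\kappa}Q(t)$ for $t\ge0$. Then

$$\sum_{a\ge0}w_aQ(a+b)\le\tfrac12e^{-\kappa b}\sum_{t\in\mathbb Z}Q(t).\tag{16}$$

Apply this to both $Q$ and $S$, and use $\sum_bw_be^{-2\kappa b}=\frac12\coth\kappa$. This gives

$$48\sum_{a,b,c\ge0}w_aw_bw_c\,Q(a+b)S(b+c)\le6\coth\kappa\;\chi\sum_tQ(t).\tag{17}$$

In (11), use (7) with the first slice paired to the third. Then (17) with $Q=S$ gives $U\le6\kappa\coth\kappa$. Upper bounds of this kind go back to Glimm and Jaffe [12].

For (14), observe that

$$\tilde S(t):=\lim\nolimits_*\mathbb E^{xy}\langle M_0M_t\rangle^{\bar C}=S(t)-\tfrac12A(t).$$

By (9) and $\varepsilon_k\ge2\kappa$ in the even sector, $\tilde S$ is a nonnegative combination of exponentials with rates at least $\kappa$. Its sum is $\chi(1-Y_1/2)$.

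Use $q^{\bar C}(z_1,z_2,z_3,z_4)\le2G^{\bar C}_{z_1z_3}G_{z_2z_4}$, count orderings as in (11), and apply (17) with $Q=\tilde S$. For $X=M_1+\dots+M_n$ we obtain

$$\limsup\nolimits_*\mathbb E^{xy}q^{\bar C}(X,X,X,X)\le6n\coth\kappa\;\chi^2(1-Y_1/2).$$

Since $q(X,X,X,X)/n\to\chi_4$, inequality (14) follows from (10).

#### 3.2.2. The ratio $Y_1$

The task is to move two arguments of $q$ to infinity without losing its size. Fix slices $r,r'$ and define

$$\eta(C)=1-\frac{\langle M_rM_{r'}\rangle^{\bar C}}{\langle M_rM_{r'}\rangle}\in[0,1],\qquad
p(x,y)=\mathbb E^{xy}\eta=\frac{q(x,y,M_r,M_{r'})}{2G_{xy}\langle M_rM_{r'}\rangle}.$$

Expand $G^{\bar C}_{vv'}$ by (3) and interchange the sums over the two disjoint clusters. The first formula in (4), applied in the depleted graph, gives

$$\begin{aligned}
G_{xy}\,\mathbb E^{xy}\big[\mathbf 1_{z\in C}\,G^{\bar C}_{vv'}\big]
&=G_{vv'}\,\mathbb E^{vv'}\big[G^{\bar C}_{xz}G^{\bar C}_{zy}\big]\\
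&\le G_{zy}G_{vv'}\,\mathbb E^{vv'}G^{\bar C}_{xz}
=G_{xz}G_{zy}\,\mathbb E^{xz}G^{\bar C}_{vv'} .
\end{aligned}$$

Summing over $v,v'$ in slices $r,r'$ shows that $\mathbb E^{xy}[\mathbf 1_{z\in C}\,\eta]\ge\mathbb P^{xy}(z\in C)\,p(x,z)$.

Let $N$ be the number of sites of $C$ in a given slice. Since $\eta^2\le\eta$, we have $(\mathbb E N\eta)^2\le\mathbb EN^2\,\mathbb E\eta$. Together with (4) this yields

$$\Big(\sum_zG_{xz}G_{zy}\,p(x,z)\Big)^2\le2G_{xy}\,p(x,y)\sum_{z,z'}G_{xz}G_{zz'}G_{z'y},\tag{18}$$

where $z,z'$ run over that slice. By symmetry, (18) also holds with $p(z,y)$ in place of $p(x,z)$. It involves only spin correlations, so it passes to the infinite bar.

For slices $s\le t$ define

$$p_0=\frac{q(M_s,M_t,M_r,M_{r'})}{2S(t-s)S(r-r')},\qquad p_2=\lim\nolimits_*p(x,y)=\frac{A(r-r')}{2S(r-r')}.$$

Let $p_1$ be the limit of $p(x,z)$ as $x$ recedes to the left with $z$ in slice $t$. It exists because $\psi_1$ is simple, and it does not depend on the position of $z$ in the slice. For sites at large longitudinal distance $d$, one has $G_{xz}\sim\mu L^{-4}e^{-\kappa d}$.

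First apply (18) to slice $t$, with $x$ and $y$ receding in opposite directions. This gives

$$\mu\,p_1^2\le2S(0)\,p_2 .$$

Next apply the symmetric version to slice $s$, with $y$ in slice $t$ and $x$ receding to the left. This gives

$$e^{\kappa(t-s)}S(t-s)\,p_0^2\le2S(0)\,p_1 .$$

By (2) and Lemma 1, $p_1^2\le4p_2$ and $p_0^2\le4p_1$. Hence

$$p_0\le\varphi(r-r'),\qquad \varphi:=(32A/S)^{1/4}.$$

The value of $q$ in (11) is therefore at most $2S(a+b)S(b+c)\varphi(b+c)$. Sum over $a$ by (16), and use

$$\sum_{b+c=j}w_bw_ce^{-\kappa b}\le\tfrac12w_j\coth(\kappa/2).$$

Hölder's inequality then gives

$$\chi_4\le6\chi\coth\frac\kappa2\sum_{j\in\mathbb Z}S(j)\varphi(j)\le6\chi^2\coth\frac\kappa2\;(32Y_1)^{1/4}.$$

For $\kappa\le1$ we have $6\cdot32^{1/4}\kappa\coth(\kappa/2)<31$. This completes the proof of (13).

#### 3.2.3. The ratio $Y_2$

Inequality (14) is useful only when $Y_1$ is close to 2. In general we show that a small $\mathbb E\rho$ would make $H_h$ nearly quadratic over a wide range of fields, which the Lee–Yang theorem forbids.

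**Lemma 2.** *In every finite ferromagnet, for $h\ge0$ and every set $C$,*

$$m_v(h)\ge m_v'(0)h+\tfrac16m_v'''(0)h^3,\tag{19}$$

$$\tau h^2-\tfrac1{12}\rho h^4\le H_h(C)\le\tau h^2.\tag{20}$$

*Proof.* The function $H_h/2$ is the sum of two parts. One is $\sum_{z\in C}\ln\cosh(hf_z)$, which lies between its quartic and quadratic Taylor polynomials. The other is the integral of the derivatives $\partial_{K_{uv}}\ln\Phi$ along a path that switches on the bonds touching $C$.

By (6), $\partial_h\partial_{K_{uv}}\ln\Phi$ is a combination of functions $e^{-H_h}m(h)$ with nonnegative coefficients independent of $h$. Here $m$ is a site magnetization in a subgraph.

The GHS inequality gives $0\le e^{-H_h}m(h)\le m'(0)h$. Integrating in $h$ and in the couplings proves the upper bound in (20), for all ferromagnets.

Inserting that bound in (5) gives

$$m_v'(h)\ge\sum_wf_wG_{vw}\big(1-h^2\,\mathbb E^{vw}\tau\big).$$

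The right side is the quadratic Taylor polynomial of the left side. Integration proves (19).

It follows that

$$e^{-H_h}m\ge m-H_hm\ge m'(0)h+\big[\tfrac16m'''(0)-\tau m'(0)\big]h^3 .$$

The last expression is the cubic Taylor polynomial of $e^{-H_h}m$. Integrating in $h$ and in the couplings proves the lower bound in (20). ∎

**Lemma 3.** *There is a nondecreasing function $\omega:(0,1)\to(0,1]$ with the following property. In a finite ferromagnet, suppose that $x\ne y$, $G_{xy}>0$, $\langle X^2\rangle=1$, and*

$$\mathbb E^{xy}\tau\ge a,\qquad \langle\sigma_xX\rangle\langle\sigma_yX\rangle\le G_{xy}/a .$$

*Then $\mathbb E^{xy}\rho\ge\omega(a)$.*

*Proof.* Let $\operatorname{Re}h>0$. The Lee–Yang theorem with site-dependent fields [13] gives $\Phi(h)\ne0$ and $\operatorname{Re}m_v(h)\ge0$. It also gives, whenever $\operatorname{Re}\alpha,\operatorname{Re}\beta>0$,

$$\langle(\alpha+\sigma_x)(\beta+\sigma_y)\rangle_h=(\alpha+m_x)(\beta+m_y)+\langle\sigma_x;\sigma_y\rangle_h\ne0 .$$

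This implies $-\operatorname{Re}\langle\sigma_x;\sigma_y\rangle_h\le|m_x||m_y|$. Indeed, otherwise write $\langle\sigma_x;\sigma_y\rangle_h=-\zeta^2$ with $\operatorname{Re}\zeta>0$, so that $(\operatorname{Re}\zeta)^2>|m_x||m_y|$. For a suitable $\xi>0$, the choice $\alpha=\xi\zeta-m_x$, $\beta=\zeta/\xi-m_y$ is admissible and produces a zero.

The Schwarz–Pick lemma and GHS give

$$|m_v(h)|\le m_v(1)\,\frac{1+|h|^2}{\operatorname{Re}h}\le\langle\sigma_vX\rangle\,\frac{1+|h|^2}{\operatorname{Re}h}.$$

Thus $R(h)=\langle\sigma_x;\sigma_y\rangle_h/G_{xy}$ satisfies

$$-\operatorname{Re}R(h)\le\frac1a\Big(\frac{1+|h|^2}{\operatorname{Re}h}\Big)^2.\tag{21}$$

Suppose that, for some fixed $a$, there is a sequence of examples with $\mathbb E\rho\to0$. Pass to a subsequence along which the law of $\tau\in[0,1]$ converges to a law $\nu$. Its mean is at least $a$. By (5) and (20), for real $h>0$,

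$$R(h)\to R_\infty(h)=\int e^{-\tau h^2}\,d\nu(\tau).$$

Now $R=\mathbb E[(\Phi^{\bar C})^2]/\Phi^2$, and GHS bounds both $|\Phi|$ and $|\Phi^{\bar C}|$ by $e^{|h|^2/2}$. By the theorems of Montel and Hurwitz, a subsequence of the $\Phi$ converges to an entire function without zeros in $\operatorname{Re}h>0$. The functions $R$ are then locally bounded there. Vitali's theorem shows that $R\to R_\infty$ on the whole half-plane, so $R_\infty$ obeys (21).

Let $\tau_*>0$ be the top of the support of $\nu$. Choose $h$ with $\operatorname{Re}h>0$ and $h^2=-s+i\pi/\tau_*$, where $s>0$. Then

$$-\operatorname{Re}R_\infty(h)=-\int e^{\tau s}\cos\frac{\pi\tau}{\tau_*}\,d\nu\ \ge\ \tfrac12\,\nu\big([\tfrac23\tau_*,\tau_*]\big)\,e^{2\tau_*s/3}-e^{\tau_*s/2}.$$

This grows exponentially in $s$. The right side of (21) grows only polynomially, since $\operatorname{Re}h\ge\pi/(2\tau_*|h|)$. This is a contradiction.

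We may therefore take for $\omega(a)$ the smaller of 1 and the infimum of $\mathbb E\rho$ over all admissible examples. ∎

*Proof of (15).* By (13), $Y_1>0$. Let $B$ be a block of $n=\lceil4/(Y_1\kappa)\rceil\ge2/\kappa$ slices, with total spin $M_B$. From (2), (10) and $A\le2S$,

$$\tfrac12n\chi\le\langle M_B^2\rangle\le n\chi,\qquad \sum_{s,t\in B}A(t-s)\ge nY_1\chi-\frac{2\chi}{\kappa}\ge\tfrac12nY_1\chi .$$

For $X=M_B/\langle M_B^2\rangle^{1/2}$ it follows that $\lim_*\mathbb E^{xy}\tau\ge Y_1/4$. Since $\kappa|t-s|\le4/Y_1$ within $B$, we also have

$$\lim\nolimits_*\frac{\langle\sigma_xX\rangle\langle\sigma_yX\rangle}{G_{xy}}=\frac{\mu\sum_{s,t\in B}e^{\kappa(t-s)}}{\langle M_B^2\rangle}\le e^{8/Y_1}.$$

Lemma 3 therefore applies with $a=e^{-9/Y_1}$, once the bar is long enough and $x,y$ are far enough away. Put $\Omega(Y_1)=\omega(e^{-9/Y_1})$. For the unnormalized choice $X=M_B$ we obtain

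$$\liminf\nolimits_*\mathbb E^{xy}\rho\ge\tfrac14\Omega(Y_1)\,n^2\chi^2.\tag{22}$$

Add (22) over adjacent blocks, using superadditivity, and insert the result in (10). This gives

$$-\kappa^{(4)}\ge\tfrac12\Omega(Y_1)\,n\chi^2\ge\Omega(Y_1)\,\chi^2/\kappa,$$

which is the first inequality in (15). The second follows from (22) and $\rho\le n\chi_4$. Theorem 1 is proved. ∎

For a single chain, $Y_1=Y_2=2$, and $U\to6$ as $\kappa\to0$. The constants 6 and 2 in (13) are thus optimal among transitive cross-sections, and (14) is attained.

The data of [4] satisfy $4.895<U<4.902$ and $1.755<Y_1<1.760$. By (14), any bar with $\kappa\le1$ and ratios in these ranges has $Y_2>1.6$, whatever its width and anisotropy. The computed value at $L=4$ is $2.013$.

### 3.3. Amplitude ratios in the critical region

**Theorem 2.**

*(a) Let $\Delta>0$ and $0<u<8/9$. For all sufficiently large even $L$ there are temperatures $T_L$ at which $U=u$ and $\kappa\le1$, and $T_L\to T_c(\Delta)$. At these temperatures*

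$$(u/31)^4\le Y_1\le2,\qquad Y_2\ge\tfrac18\Omega\big((u/31)^4\big).$$

*These bounds depend neither on $L$ nor on $\Delta$.*

*(b) Let $\Delta=1$ and $T=T_c$. There is $c>0$ such that, for all sufficiently large $L$,*

$$c\le U<8,\qquad c\le Y_1\le2,\qquad Y_2\ge c .$$

Both parts rest on one criterion. Let $\Lambda_r=[-r,r]^3\cap\mathbb Z^3$, and let $\pi(r)$ be its central magnetization under plus boundary conditions. Let $G^\infty(x)$ be the bulk correlation in the free state, and put $\Theta(r)=\sum_{x\in\Lambda_r}G^\infty(x)$.

Suppose that $2r+3\le L$ and $L^2\Theta(r)\le\gamma\chi$ with $\gamma<1$. Then

$$U\ge\frac89(1-\gamma)^3\,\frac{S(0)}{L^4\pi(r)^2}.\tag{23}$$

To see this, note that the Griffiths and GHS inequalities bound the magnetization per site of the bar by $\pi(r)+h\Theta(r)$. Combining this with (19) gives

$$\chi h-\tfrac16\chi_4h^3\le L^2\pi(r)+\gamma\chi h .$$

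The choice $h=3L^2\pi(r)/[2(1-\gamma)\chi]$ yields $\chi_4\ge\frac89(1-\gamma)^3\chi^3/(L^4\pi(r)^2)$. Now (12) gives (23).

#### 3.3.1. Arbitrary anisotropy

Write $\chi_L=\chi/L^2$. The tree bound [7] gives $\chi_4\le2L^2\chi_L^4$, and comparison with a single chain gives $\kappa\le\ln\coth K$. Hence

$$U\le2\chi_L^2L^{-2}\ln\coth K.\tag{24}$$

Let $T>T_c$. By [14], some finite set has Simon–Lieb boundary sum smaller than one. This set embeds in every sufficiently wide bar, so $\chi_L$ stays bounded. By (24), $U\to0$.

Let $T<T_c$, and let $m^*>0$ be the spontaneous magnetization. For even $L$, the infrared bound [15] on the bar reads

$$\hat G(k,\vartheta)\le\big[2K'(2-\cos k_1-\cos k_2)+2K(1-\cos\vartheta)\big]^{-1}.\tag{25}$$

Let $\bar\sigma$ be the mean spin of an $\ell\times\ell$ square in one slice, and let $e_\ell(k)$ be the mean of $e^{ik\cdot x}$ over that square. Integrating (25) over $\vartheta$ gives

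$$\langle\bar\sigma^2\rangle\le\frac{S(0)}{L^4}+\frac{\rm const}{L^2}\sum_{k\ne0}\frac{|e_\ell(k)|^2}{|k|}.$$

The last term vanishes when $L\to\infty$ and then $\ell\to\infty$.

The bulk free state is the equal mixture of the plus and minus states [16], so $G^\infty\ge m^{*2}$. Griffiths' inequality gives $\liminf_L\langle\bar\sigma^2\rangle\ge m^{*2}$. Consequently

$$\liminf_L S(0)/L^4\ge m^{*2}.$$

In particular $\chi_L\to\infty$, so $\gamma$ in (23) can be taken arbitrarily small at fixed $r$. Since $\pi(r)\downarrow m^*$, we obtain $\liminf_LU\ge8/9$.

The function $U$ is continuous in $T$. For large even $L$, the equation $U=u$ therefore has a solution in any prescribed neighbourhood of $T_c$. Let $T_L$ be a solution nearest to $T_c$.

It remains to check that $\kappa\le1$. The spectral form of $S$ and (25) give

$$\chi_L\tanh^2(\kappa/2)\le L^{-2}\sum_t(-1)^tS(t)\le1/(4K).$$

If $\kappa>1$ at $T_L$, this bounds $\chi_L$, and (24) contradicts $U=u$ for large $L$. Theorem 1 now proves part (a). ∎

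Working at a fixed value of one dimensionless ratio is a familiar device in numerical finite-size scaling [17].

#### 3.3.2. The isotropic critical point

Put $g(r)=G^\infty(r\mathbf e_1)$. Below, $c$ and $C$ denote positive constants independent of all lengths. We use four bulk results.

1. The function $g$ is nonincreasing, and $G^\infty(x)\ge g(\|x\|_1)$ [18].
2. For $r\le R$, $\Theta(R)/R^2\le C\,\Theta(r)/r^2$ [8, Thm. 5.6].
3. $\sum_{x\in\Lambda_r}G^\infty(x)^2\le Cr^3g(r)^2$. This is estimate (UB) of [5], attributed there to Huang and to Chang, Liu, Ma and Xu.
4. $\pi(r)^2\le Cg(r)$ [5, Prop. 1.3].

Items 1 and 3 and the Cauchy–Schwarz inequality give $cr^3g(r)\le\Theta(r)\le Cr^3g(r)$. Item 2 and the monotonicity of the sum in item 3 then give, for $1\le r\le R$,

$$c\,\frac Rr\,g(R)\le g(r)\le C\Big(\frac Rr\Big)^{3/2}g(R),\qquad \Theta(r)\le C\Big(\frac rR\Big)^{3/2}R^3g(R).\tag{26}$$

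Take $R=\lfloor L/4\rfloor$ and $\|x\|_\infty\le R/2$. Compare the bar with the free box $\Lambda_R$ by Griffiths' inequality, and the free box with the plus box by GHS. On the bar,

$$G_{0x}\ge\langle\sigma_0;\sigma_x\rangle^+_{\Lambda_R}\ge G^\infty(x)-\pi(\lfloor R/2\rfloor)^2\ge G^\infty(x)-Cg(L).$$

By item 1 and (26), there is a fixed small $\delta>0$ such that $G_{0x}\ge g(L)$ for $\|x\|_\infty\le\delta L$ and large $L$. Hence

$$S(t)\ge cL^4g(L)\quad(|t|\le\delta L),\qquad \chi\ge cL^5g(L).\tag{27}$$

Since $S(0)\le L^4$, equations (2), (26) and (27) give $e^{-\kappa\lfloor\delta L\rfloor}\ge cL^{-3/2}$. Thus $\kappa\to0$.

By (26) and (27), we can take $r=\lfloor\delta'L\rfloor$, with fixed small $\delta'$, so that $L^2\Theta(r)\le\chi/2$. For this $r$ we have $\pi(r)^2\le Cg(L)$. Now (23) and (27) give $U\ge c$, and Theorem 1 proves part (b). ∎

The lower bound on $U$ here is a short consequence of Lemma 1 and the hyperscaling estimates in [5]. The main new content of part (b) concerns $Y_1$ and $Y_2$.

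One consequence concerns the two finite-size estimates of the magnetic exponent $y_h$ in [4], obtained from $\chi_L$ and from $\kappa''$. Their difference is

$$\frac{\ln[Y_1(L)/Y_1(L')]}{2\ln(L/L')}.$$

In both settings of Theorem 2, it tends to zero as $L/L'\to\infty$ with $L'$ sufficiently large.

## 4. Conclusions

The ratios $U$, $Y_1$ and $Y_2$ obey inequalities in which neither the width nor the anisotropy appears. Whenever $\kappa\le1$ and $U$ is of order one, $\kappa''$ has exactly the order predicted by finite-size scaling, and $|\kappa^{(4)}|$ has at least the predicted order. We have shown that this occurs along temperatures converging to $T_c(\Delta)$ for every $\Delta$, and at $T_c$ itself for the isotropic lattice.

These results fall short of full universality in four respects.

- The existence of the limits, and their equality for different $\Delta$, are not proved.
- We have no upper bound on $Y_2$ that is uniform in $L$.
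- The function $\Omega$ comes from a compactness argument and is not explicit.
- Theorem 2(b) is restricted to $\Delta=1$, because the bulk estimates quoted from the recent preprint [5] are stated for that case. Theorems 1 and 2(a) do not rely on those estimates.
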